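# The RO(C₂×C₂)-graded cohomology ring of a point from one exact sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Voineagu described the mod 2 Bredon cohomology ring of a point for the Klein four-group as an explicit ring on nine generators plus explicit nilpotents. We give a short proof, including their additive bases. The only computation we assume is Stong's ring for $C_2$. The idea is to view the Klein group as a subgroup of index two in $C_2^3$. The proof also shows that the cube of the nilradical is zero.

## 1. The theorem

Let $F=\mathbb F_2$. All cohomology has constant coefficients $\underline F$. Let $K$ be the Klein four-group, with nontrivial characters $\sigma_1,\sigma_2,\sigma_3$ (called $\sigma,\epsilon,\sigma\otimes\epsilon$ in [DV]). For $n\in\mathbb Z^3$ put
$$H_m(n)=H_K^{-m+n_1\sigma_1+n_2\sigma_2+n_3\sigma_3}(\mathrm{pt}),\qquad H(n)=\bigoplus_mH_m(n),\qquad H=\bigoplus_nH(n).$$
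We call $m$ the *degree* and $n$ the *twist*. We write $\mathbf 1=(1,1,1)$, and always $\{i,j,k\}=\{1,2,3\}$.

The analogous ring for $C_2$, with pieces $M_m(r)=H_{C_2}^{-m+r\sigma}(\mathrm{pt})$, was computed by Stong (see [Ma]):
$$M=F[x,y]\oplus M^-,\qquad M^-=F\Big\{\frac{\theta}{x^ay^c}:a,c\ge0\Big\}.$$
Here $x\in M_0(1)$, $y\in M_1(1)$ and $\theta\in M_{-2}(-2)$. Products are as the notation suggests, with $x\theta=y\theta=0$ and $(M^-)^2=0$. Thus $\dim M(r)=|r+1|$. In particular $M(-1)=0$.

Pullback along $\sigma_i$ maps a copy $M_i$ of $M$ to $H$. So $H$ is an algebra over
$$T=M_1\otimes M_2\otimes M_3 .$$
Put $u_i=x_jy_k+x_ky_j$, $v_i=y_jy_k$, $S_i=F[x_j,y_j,x_k,y_k]$, and
$$f=x_1y_2y_3+y_1x_2y_3+y_1y_2x_3=x_iv_i+y_iu_i .$$
Define
$$\bar T=T/fT,\qquad R=F[x_1,y_1,x_2,y_2,x_3,y_3]/(f),$$
$$P=\frac{F[x_i,y_i,\kappa_i: i=1,2,3]}{(\kappa_ix_i=u_i,\ \ \kappa_iy_i=v_i,\ \ \kappa_i\kappa_j=y_k^2)} .$$
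The generator $\kappa_i$ has degree $1$ and twist $n_i=-1$, $n_j=n_k=1$.

**Theorem.**

**(a)** The rings $P$ and $\bar T$ embed in $H$, and
$$H=P\oplus N,$$
where $P$ is a domain and $N$ is the nilradical. Moreover $\kappa_i\theta_j=\kappa_j\theta_i$, $N^2\ne0$ and $N^3=0$.

**(b)** Up to permuting indices, every twist $n=(p,b,q)$ falls under one of the following cases. In cases 3–5, $H(n)=N(n)$.

1. If $p,b,q\ge0$ (the *positive cone*), then $H(n)=P(n)=R(n)$.

2. If $b<0\le p,q$, then $P(n)=(\kappa_2^{-b}S_2)(n)$ and $N(n)=\bar T(n)$.

3. If $p,q<0$ and $b+q\ge0$, then $\bar T(n)=0$, and the following classes form a basis of $H(n)$:
   - **(A)** the classes $\kappa_3^{-q}\dfrac{\theta_1}{x_1^ay_1^c}\,\mu$, where $a+c=-p-q-2$, $c\ge-q$, and $\mu\in M_2(b+q)$ is a monomial;
   - **(B)** any one homogeneous preimage, under multiplication by $x_1^{-p-1}$, of each class $\kappa_1\dfrac{\theta_3}{x_3^ay_3^c}\,\mu$, where $a+c=-q-1$ and $\mu\in M_2(b-1)$ is a monomial.

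4. If $b\ge0$ and $p,q<-b$, then $H(n)=\bar T(n)\oplus U(n)$. Here $\bar T(n)$ lies in degrees $\le-b-4$, and $U(n)$, the part in degrees $\ge-b-1$, has dimension $b^2+b$. For $b\ge1$, multiplication by $x_3^{-b-q}$ maps $U(n)$ isomorphically onto the span in $H(p,b,-b)$ of the classes (B) and the classes (A) with $c\le2b-1$.

5. If $n=-\mathbf 1-(r,s,t)$ with $r,s,t\ge0$ (the *negative cone*), then $H(n)$ has the basis
$$\kappa_1^{r+1}\frac{\theta_2}{x_2^{a_2}y_2^{c_2}}\frac{\theta_3}{x_3^{a_3}y_3^{c_3}},\qquad a_2+c_2=r+s,\quad a_3+c_3=r+t,\quad (c_2>r\text{ or }c_3\ge r).$$

**(c)** The ideal $N^2$ equals the annihilator of $N$. It is the sum of the negative cone and the groups $\bar T(n)$ of case 4 and its permutations.

### Previous work and what is new

Holler and Kriz [HK] computed the Poincaré series of $H$. Ellis-Bloor [EB] computed the positive cone (see also [HS]) and found the classes $\kappa_i$ and their relations. He also expressed each cone additively as the homology of a two-term complex with differential $f$; see the account in [DV, §3.1]. Self-duality was observed by Guillou and Yarnall [GY] and is treated in greater generality in [HMZ].

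Parts (a) and (b), apart from $N^3=0$, are the main theorem of Deng and Voineagu [DV]: the first theorem of their introduction, with the description of the nilpotents in their §3. Their proof takes [HK] and [EB] as input. It also uses the cohomology of an equivariant classifying space and a motivic periodicity class, and it matches Poincaré series through a series of lattice-point counts. Ghosh and Kumar [GK] later computed the ring by a Tate square, after first computing the cohomology of several universal spaces.

The proof below uses none of these results. Its new ingredient is Proposition 1, which obtains Ellis-Bloor's complexes for all cones at once, as an exact sequence of $T$-*modules*. The module structure gives the classes $\kappa_i$ and duality in a few lines, and it removes the need for Poincaré series. The Gysin inductions in cases 3 and 4 are shortened forms of those in [DV]. As far as I know, the identities $N^3=0$ and $N^2=\operatorname{Ann}N$ are also new.

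Section 7 deduces the other two theorems in the introduction of [DV].

## 2. Two standard tools

**Cellular chains.** Write $h_*$ for the homology of a complex. Let $L=(FC_2\to F)$, in degrees $1,0$, be the reduced cellular chain complex of $S^\sigma$. The origin represents $x$, and the sum of the two rays represents $y$.

The dual $L^{-1}=(F\to FC_2)$ lies in degrees $0,-1$. It is a tensor inverse of $L$ up to equivariant chain homotopy. So there are equivalences $L^r\otimes L^s\simeq L^{r+s}$ for $r,s\in\mathbb Z$. They are unique up to homotopy, since $F^\times=1$.

Let $G=C_2^3$, with generators $g_1,g_2,g_3$. Use $(\sigma_1,\sigma_2,\sigma_3)$ to identify $K$ with the subgroup of even sign changes. Then $G$ acts factorwise on $C(n)=L^{n_1}\otimes L^{n_2}\otimes L^{n_3}$. Bredon homology with constant coefficients is the homology of the invariant cellular chains, so
$$M(r)=h_*\big((L^r)^{C_2}\big),\qquad T(n)=h_*\big(C(n)^G\big),\qquad H(n)=h_*\big(C(n)^K\big).$$
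Products come from the tensor product. In particular, an element of $M_i$ acts on $T$ and on $H$ through a chain map on the $i$-th factor.

**The Gysin sequence.** Let $K_i=\ker\sigma_i$, and let $e_i\in\mathbb Z^3$ be the $i$-th unit vector. The cofibre sequence $(K/K_i)_+\to S^0\to S^{\sigma_i}$ gives a long exact sequence
$$\cdots\to M_{m+1-n_i}(n_j+n_k)\xrightarrow{\ \mathrm{tr}\ }H_m(n-e_i)\xrightarrow{\ x_i\ }H_m(n)\xrightarrow{\ \mathrm{res}_i\ }M_{m-n_i}(n_j+n_k)\to\cdots\tag{1}$$
The ring map $\mathrm{res}_i$ sends $x_i\mapsto0$, $y_i\mapsto1$, $x_j,x_k\mapsto x$ and $y_j,y_k\mapsto y$. The transfers satisfy Frobenius reciprocity: $\mathrm{tr}(\mathrm{res}_i(z)\,w)=z\,\mathrm{tr}(w)$.

## 3. The exact sequence

**Proposition 1.** There is a long exact sequence of $T$-modules
$$\cdots\to T_{m-2}(n-\mathbf 1)\xrightarrow{\ f\ }T_m(n)\longrightarrow H_m(n)\xrightarrow{\ \partial\ }T_{m-3}(n-\mathbf 1)\xrightarrow{\ f\ }\cdots$$
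in which $T\to H$ is the algebra map. Thus $\bar T=\ker\partial\subset H$ and $H/\bar T\cong\operatorname{Ann}_T(f)$.

*Proof.* Let $A_1,A_2,A_3$ be finite complexes of $FC_2$-modules. Put $C=A_1\otimes A_2\otimes A_3$ and $\nu=(1+g_1)(1+g_2)(1+g_3)$. We claim that
$$0\to C^G\to C^K\xrightarrow{\ 1+g_1\ }\nu C\to0\tag{2}$$
is well defined and exact. Every $FC_2$-module is a sum of copies of $F$ and $FC_2$, so it suffices to check this when each $A_i$ is one of these two modules.

- If some $A_i=F$, then $g_i$ acts trivially. Hence $C^K=C^G$ and $\nu C=0$.
- Otherwise $C=FG$. Then $C^K$ is spanned by the sums of the two cosets of $K$, and $1+g_1$ sends each to $\nu$.

This proves the claim.

Next, $\nu C=\bigotimes_i(1+g_i)A_i\cong\bigotimes_iA_i/A_i^{C_2}$. For any $A$ we have $(A\otimes FC_2)^{C_2}\cong A$, so $(A\otimes L^{-1})^{C_2}$ is the mapping fibre of the inclusion $A^{C_2}\to A$. Hence
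$$h_m(A/A^{C_2})\cong h_{m-1}\big((A\otimes L^{-1})^{C_2}\big).$$
For $C=C(n)$ this gives $h_m(\nu C)\cong T_{m-3}(n-\mathbf 1)$.

The homology sequence of (2) therefore has the stated terms. Everything is natural in each $A_i$, so the sequence is $T$-linear. Its connecting map $T\to T$ is thus multiplication by the image of $1$.

To find this image, take $n=\mathbf 1$. The cells of $C(\mathbf 1)$ are the eight octants of $\mathbb R^3$ and their faces. The class $1$ is the sum of all eight octants. It lifts to the $K$-invariant sum of the four octants $\xi_1\xi_2\xi_3>0$. Each of the twelve quadrants bounds exactly one of these four. So the boundary of the lift is the sum of all twelve quadrants, which is $x_1y_2y_3+y_1x_2y_3+y_1y_2x_3=f$. ∎

If all $n_i\ge0$, then $T(n-\mathbf 1)$ consists of polynomials, so $f$ is injective on it. **The positive cone is therefore $R$.** It is a domain, because $f=x_1v_1+y_1u_1$ is linear in $x_1,y_1$ with coprime coefficients and so is irreducible.

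If $n_i=0$, then $T(n-\mathbf 1)=0$, so $H(n)=T(n)$. If $n_i=-1$, then $T(n)=0$, so $\partial$ is an isomorphism. We **define** $\kappa_i$ by $\partial\kappa_i=\theta_i$. By linearity of $\partial$,
$$H(0,b,q)=M_2(b)\otimes M_3(q),\qquad H(-1,b,q)=\kappa_1\cdot\big(M_2(b-1)\otimes M_3(q-1)\big),\tag{3}$$
where multiplication by $\kappa_1$ is injective. The same holds for the other indices. Also $\kappa_i\theta_j=\kappa_j\theta_i$, since $\partial$ sends both to $\theta_i\theta_j$ and is injective in this twist.

The relations of $P$ now follow. The class $u_1\in R$ is nonzero and $\mathrm{res}_1u_1=0$. By (1) it is $x_1$ times an element of $H(-1,1,1)=F\kappa_1$. By symmetry, $\kappa_ix_i=u_i$ for all $i$. In the domain $R$ we then have, in turn,
$$x_i(\kappa_iy_i+v_i)=f=0,\qquad y_iy_j(\kappa_i\kappa_j+y_k^2)=0 .$$
So $\kappa_iy_i=v_i$ and $\kappa_i\kappa_j=y_k^2$, and we obtain a ring map $P\to H$.

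## 4. The splitting, and cases 1 and 2

For now, *define* $N$ to be the ideal of classes killed by some monomial in the $x_i$ and $y_i$. It contains each $M_i^-$.

A high power of $x_1x_2x_3$, or of $y_1y_2y_3$, moves any class into the domain $R$. This has two consequences.

- The ring $H/N$ lies between $R$ and a localization of $R$, so it is a domain.
- Every element of $N$ is killed by a power of $x_1x_2x_3$, and also by a power of $y_1y_2y_3$.

**The map $P\to H/N$ is injective.** In $P$ we have $f=x_iv_i+y_iu_i=2\kappa_ix_iy_i=0$. Each defining relation lowers the number of factors $\kappa$ in a monomial. So $P$ is spanned by the images of $R$ and of the spaces $\kappa_i^rS_i$ with $r\ge1$. These spaces occupy disjoint sets of twists. Each injects into the domain $H/N$, because $S_i\subset R$ and $\kappa_iy_i=v_i\ne0$.

**It is surjective.** This is clear in the positive cone.

Suppose that two entries of $n=(p,b,q)$ are negative, say $p$ and $q$. By (3),
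$$y_1^{-p-1}H(n)\subset\kappa_1M_2M_3^-\subset N .$$
Hence $H(n)=N(n)$.

Finally let $n=(p,-r,q)$ with $p,q\ge0$ and $r\ge1$. Then $\bar T(n)\subset N$. An element of $T(n-\mathbf 1)$ has the form
$$\sum_{a=0}^{r-1}w_a\,\frac{\theta_2}{x_2^ay_2^{r-1-a}},\qquad w_a\in S_2(p-1,0,q-1).$$
It is killed by $f=x_2v_2+y_2u_2$ exactly when $v_2w_{a+1}=u_2w_a$ for $0\le a<r-1$. Since $u_2$ and $v_2$ are coprime, the solutions are
$$w_a=w\,u_2^av_2^{r-1-a},\qquad w\in S_2(p-r,0,q-r).$$
But $P(n)=\kappa_2^rS_2(p-r,0,q-r)$. So Proposition 1 gives $\dim H(n)/\bar T(n)=\dim P(n)$. As $P\cap N=0$, it follows that $H(n)=P(n)\oplus\bar T(n)$ and $N(n)=\bar T(n)$.

This proves that $H=P\oplus N$ with $P$ a domain, and it proves cases 1 and 2.

## 5. Duality and nilpotence

Let $\tau:T\to F$ take the coefficient of $\theta_1\theta_2\theta_3$. By the description of $M$, the pairing $\tau(tt')$ on $T$ is perfect. Put
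$$\langle z,w\rangle=\tau\partial(zw),\qquad n^*=-\mathbf 1-n .$$

**Lemma 2.** This pairing $H_m(n)\times H_{-3-m}(n^*)\to F$ is perfect, and $\bar T^\perp=\bar T$.

*Proof.* For $t\in T$ we have $\langle \bar t,w\rangle=\tau(t\,\partial w)$. Hence $\bar T^\perp=\ker\partial=\bar T$. A class orthogonal to all of $H$ is therefore some $\bar t$, where $t$ is orthogonal to $\partial H=\operatorname{Ann}_T(f)=(fT)^\perp$. So $t\in fT$ and $\bar t=0$. ∎

**Lemma 3.** If $z\in N(n)$ and $n_j+n_k\ge0$, then $\mathrm{res}_iz=0$, and $z\in x_i^sN$ for every $s$.

*Proof.* The class $\mathrm{res}_iz$ lies in $F[x,y]$ and is killed by a power of $y$, so it is zero. By (1), $z=x_iz'$. The class $z'$ lies in $N$ and has the same value of $n_j+n_k$, so we can repeat. ∎

**Proof that $N^3=0$.** Suppose $z_1z_2z_3\ne0$ for homogeneous $z_1,z_2,z_3\in N$. By Lemma 2, after multiplying one factor by a suitable class, we may assume that the product has twist $-\mathbf 1$. The three values of $n_2+n_3$ then sum to $-2$, so they are not all negative. Say $z_1$ has $n_2+n_3\ge0$.

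Choose $r$ with $(x_1x_2x_3)^rz_3=0$. For large $s$, Lemma 3 lets us divide $x_1^sz_2$ by $x_2^r$ and then by $x_3^r$. It also lets us divide $z_1$ by $x_1^{r+s}$. Thus $z_1z_2$ is a multiple of $(x_1x_2x_3)^r$, and $z_1z_2z_3=0$. This is a contradiction. ∎

Since $H/N$ is a domain, $N$ is the nilradical. By (3), $\theta_2\theta_3\ne0$. This completes (a).

If $p,q<0\le b$, then $n^*$ falls under case 2. So Lemma 2 gives
$$\bar T(n)=\bar T(n^*)^\perp=N(n^*)^\perp,\quad\text{which is dual to}\quad P(n^*)=\kappa_2^{b+1}S_2(-p-b-2,\,0,\,-q-b-2).\tag{4}$$

## 6. The remaining bases

**Case 3.** By (4), $\bar T(n)=0$. For every $p\le-1$, Lemma 3 turns (1) into a short exact sequence
$$0\to M(b+q)\xrightarrow{\ \mathrm{tr}\ }H(p-1,b,q)\xrightarrow{\ x_1\ }H(p,b,q)\to0 .$$
From $\kappa_3y_3=y_1y_2$ we get $\mathrm{res}_1\kappa_3=1$. So the classes $\mathrm{res}_1(\kappa_3^{-q}\mu)$, for monomials $\mu\in M_2(b+q)$, form a basis of the left term.

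In twist $(p+q-1,0,0)$, the transfer of $1$ spans the kernel of $x_1$, so it equals $\theta_1/y_1^{-p-q-1}$. By Frobenius reciprocity, the image of $\mathrm{tr}$ in $H(p-1,b,q)$ has the basis
$$\kappa_3^{-q}\frac{\theta_1}{y_1^{-p-q-1}}\,\mu .$$
These are the classes (A) of $H(p-1,b,q)$ with $a=0$. Multiplication by $x_1$ maps those with $a>0$ bijectively to the classes (A) of $H(p,b,q)$. For $p=-1$ there are no classes (A).

By descending induction on $p$, the classes (A) form a basis of the kernel of the surjection
$$x_1^{-p-1}:H(p,b,q)\to H(-1,b,q).$$
By (3), the classes (B) lift a basis of its target. ∎

**Case 4.** By (4), $\bar T(n)$ lies in degrees $\le-b-4$ and has dimension $(p+b+1)(q+b+1)$. Rank–nullity for $f:T(n-\mathbf 1)\to T(n)$ gives
$$\dim H(n)/\bar T(n)=pbq-(p+1)(b+1)(q+1)+(p+b+1)(q+b+1)=b^2+b .$$
This settles $b=0$, so let $b\ge1$.

Since $p+b<0$, the space $M(p+b)$ lies in degrees $\le-2$. By (1), the map $x_3:H_m(p,b,q'-1)\to H_m(p,b,q')$ is therefore bijective for $q'\le-b$ and $m\ge-b-1$. So $x_3^{-b-q}$ identifies $U(n)$ with the part of $H(p,b,-b)$ in degrees $\ge-b-1$.

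In $H(p,b,-b)$, all $b^2$ classes (B) have degree $\ge-b$. A class (A) has degree $b-2-c$, so it lies in this part exactly when $b\le c\le2b-1$. All $b$ of these values occur, since $a+c=b-p-2\ge2b-1$. Hence $\dim U(n)=b^2+b$, and $U(n)$ is a complement to $\bar T(n)$. ∎

**Case 5.** By Lemma 2, $H(n)$ is dual to $R(r,s,t)$. The number of listed classes is
$$(r+s+1)(r+t+1)-r(r+1)=(r+1)(s+1)(t+1)-rst=\dim R(r,s,t).$$
So it suffices to show that no nonzero homogeneous $w\in R(r,s,t)$ is orthogonal to all of them.

Suppose that $w=\sum_lx_1^{r-l}y_1^lw_l$, with $w_l\in S_1$, is such a class. Then
$$\phi=\kappa_1^rw=\sum_lu_1^{r-l}v_1^lw_l$$
is a nonzero element of $S_1$, of some degree $d$. The pairing of $w$ with a listed class is the coefficient of $x_2^{a_2}y_2^{c_2}x_3^{a_3}y_3^{c_3}$ in $\phi$. So every monomial of $\phi$ has $c_2\le r$, $c_3\le r-1$ and $c_2+c_3=d$. Thus $d<2r$ and
$$d-r\le c_3\le r-1 .$$
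On the other hand, $u_1^{r-l}v_1^l$ has degree $r+l$. So only terms with $l\le d-r$ occur, and $u_1^{2r-d}$ divides $\phi$.

Now set $x_2=x_3=y_2=1$. Nothing cancels, because $c_3$ determines the monomial. We obtain a nonzero multiple of $(1+y_3)^{2r-d}$ whose highest and lowest exponents differ by less than $2r-d$. This is impossible. ∎

**Part (c).** Since $N$ is an ideal, Lemma 2 gives $\operatorname{Ann}N=N^\perp$. Its part in twist $n$ is:

- zero if $n$ has at most one negative entry, since then $N(n^*)=H(n^*)$;
- $\bar T(n)$ if $n$ has exactly two, by (4);
- all of $H(n)$ if $n$ has three, since then $N(n^*)=0$.

These groups are spanned by multiples of products from $M_i^-M_j^-$, so they lie in $N^2$. Conversely $N^2\subset\operatorname{Ann}N$, because $N^3=0$. **This completes the proof of the Theorem.** ∎

The Poincaré series of [HK] can now be read off. The quotient $H/\bar T$ has an explicit homogeneous basis in every case. Writing $\chi(V)=\sum_m(\dim V_m)X^m$, Proposition 1 gives the rest:
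$$\chi\big(\bar T(n)\big)=\chi\big(T(n)\big)-X^2\chi\big(T(n-\mathbf 1)\big)+X^{-1}\chi\big(H(n)/\bar T(n)\big).$$

## 7. The two applications

### The universal space

Let $E=E_{\Sigma_2}C_2=S(\infty(\sigma_1+\sigma_3))$.

**Corollary 4.** $H_K^\star(E)=M_2[x_1,y_1,x_3,y_3,\kappa_2^{\pm1}]/(\kappa_2x_2=u_2,\ \kappa_2y_2=v_2)$.

*Proof.* As in [DV], we invert $\kappa_2$ in the long exact sequence of $E_+\to S^0\to\tilde E=S^{\infty(\sigma_1+\sigma_3)}$.

The class $\kappa_2$ divides $y_1^2$ and $y_3^2$, so it restricts to a unit on $K_1$ and on $K_3$. Each isotropy group of $E$ lies in one of these subgroups. Hence $\kappa_2$ acts invertibly on $H_K^\star(E)$.

On $\tilde H_K^\star(\tilde E)$, the classes $x_1$ and $x_3$ act invertibly. Given a homogeneous class $z$ and large $r$, use them to move $\kappa_2^rz$ to a twist $(0,-s,0)$ with $s>0$, in a degree $m>0$. That group is the reduced cohomology of the space $S^{s\sigma_2}\wedge\tilde E$ in the negative dimension $-m$, so it vanishes.

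Therefore $H_K^\star(E)=H[\kappa_2^{-1}]=H'[\kappa_2^{-1}]$, where $H'=\bigoplus_{p,q\ge0}H(p,b,q)$. By cases 1 and 2,
$$H'=(M_2\otimes S_2)/(f)\ \oplus\ \bigoplus_{r\ge1}\kappa_2^rS_2 .$$
In the ring $(M_2\otimes S_2)[\kappa_2]/(\kappa_2x_2=u_2,\ \kappa_2y_2=v_2)$ we have $f=0$. This ring is spanned by the same summands, because $M_2=F+(x_2,y_2)M_2$. So it maps isomorphically to $H'$. ∎

### Bredon motivic cohomology of the real numbers

Here, and only here, we use the earlier paper [DV′], on which [DV] also bases this application. Let $B$ be the sum of the $H(p,b,q)$ with $b\ge0$ and $b+q\ge0$. We quote the following from [DV′].

- Betti realization embeds the ring $H^{\star,\star}_{C_2}(\mathbb R)$ in $H$, with image $B[\kappa_2]\oplus NC$.
- The summand $NC$ lies in twists with $b\ge0>b+q$. By the basis given there, each such $NC(p,b,q)$ has dimension $b^2+b$ and lies in degrees $\ge-b-1$. Multiplication by $x_1$ or $x_3$ is bijective between these groups.

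**Corollary 5.** $H^{\star,\star}_{C_2}(\mathbb R)=P\oplus N_{\rm mot}$, where
$$N_{\rm mot}=(N\cap B)\ \oplus\ \bigoplus_{r\ge1}\kappa_2^rM_1^-[x_3,y_3]\ \oplus\ NC .$$
We have $N_{\rm mot}^2=0$ and $NC\subsetneq N_{\rm mot}\subsetneq N$. For $b\ge0>b+q$, case 4 gives a basis of $NC$ through
$$NC(p,b,q)=\begin{cases}U(p,b,q)&\text{if }p<-b,\\ x_1^{p+b+1}\,U(-b-1,b,q)&\text{if }p\ge-b.\end{cases}$$

*Proof.* The ring $B$ contains all generators of $P$ except $\kappa_2$, so $P\subset B[\kappa_2]$. Multiplication by $\kappa_2$ preserves $b+q$ and lowers $b$ by one. So (3) gives
$$B[\kappa_2]=B\oplus\bigoplus_{r\ge1}\kappa_2^rM_1[x_3,y_3].$$
Since $P$ lies in twists with $b+q\ge0$, we have $NC\subset N$. This proves the decomposition. The formula for $NC$ follows from case 4 by comparing degrees and dimensions, and then multiplying by $x_1$.

By (c), $N^2$ vanishes in twists with $b+q\ge0$. So products among the first two summands of $N_{\rm mot}$ are zero.

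A class of $N$ with $b\ge0$ is moved into the positive cone, and hence killed, by a power of $x_1x_3$. So every element of $N_{\rm mot}$ is killed by such a power. Elements of $NC$ are divisible by every power of $x_1x_3$, so $NC\cdot N_{\rm mot}=0$.

Finally $\theta_1\in N_{\rm mot}\setminus NC$, and $N_{\rm mot}\ne N$ because $N^2\ne0$. ∎
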